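\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\MS}{\overline{MS}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cl}{\mathrm{Cl}_2}
\newcommand{\re}{\mathrm{Re}}

\title{Exact three-loop flow for unrooted forests and $O(N)$ models
on the triangular and honeycomb lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain in closed form, for every $N$, the two-loop renormalization
constants and the three-loop coefficient of the $\beta$-function of the
$O(N)$ $\sigma$-model on the triangular and honeycomb lattices. At $N=-1$ the
model describes unrooted spanning forests, and on the triangular lattice the
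coefficient is
\[
\frac{3}{16\pi}-\frac{\sqrt3}{8\pi^2}-\frac{15}{16\pi^3}
-\frac{3\sqrt3}{8\pi^3}\,\Cl\!\left(\frac{\pi}{3}\right)=-0.0137503722\ldots
\]
This was previously known only numerically, and we correct its fifth
significant digit. The lattice sums are evaluated by inverting the Laplacian on
products of two discrete exponentials.
\end{abstract}

\section{Introduction}

The spanning forests of a graph are enumerated by a $q\to0$ limit of the Potts
model. Their generating polynomial is also a Grassmann integral, whose
perturbative expansion is that of the $O(N)$ $\sigma$-model at $N=-1$
\cite{CJSSS}. In two dimensions the model is therefore asymptotically free. In
agreement with this, forests on the square lattice have been proved not to
percolate at any positive weight \cite{BCHS}. Quantitative predictions on a
given lattice need its $\beta$-function, which depends on the lattice from
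three loops on.

For the square lattice this function is known to three \cite{FT,CP3} and four
loops \cite{CP4}. Veretin \cite{Veretin} identified closed forms for all but
one of the constants involved, by fitting high-precision numerical values. Less
is known for the other two regular lattices. Their one-loop matching is given
in \cite{CPRV}. Caracciolo, De Grandi and Sportiello \cite{CDS} reached three
loops on the triangular lattice at the single value $N=-1$, in terms of three
integrals which they estimated with the coordinate space method of \cite{LW}.
We know of no three-loop result for other values of $N$ on that lattice, and of
none for the honeycomb lattice.

Here we compute the three-loop coefficient exactly, on both lattices and for
all $N$. The results are equations \eqref{tri} and \eqref{hon}. We also find
the exact values of the three integrals of \cite{CDS}. In contrast with the
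square lattice, the coefficient contains the Clausen constant
\be
C:=\frac{\Cl(\pi/3)}{\sqrt3}
=\frac1{\sqrt3}\sum_{k\ge1}\frac{\sin(k\pi/3)}{k^2}=0.5859768096\ldots
\ee

We match the lattice to the continuum through the free energy in a chemical
potential. This observable was used in \cite{HMN}, computed to two loops in the
continuum in \cite{BBBKP}, and applied to lattice matching in \cite{BF,NW}.
This part of the work is formal perturbation theory and relies, like the papers
above, on renormalizability \cite{BZL}. It leaves two convergent lattice sums,
which are evaluated rigorously in the appendices. There we start from Kenyon's
representation of the propagator by discrete exponentials
\cite{Kenyon,Mercat}. The new step is that, for the products of propagators
which occur, the Laplacian can be inverted by a kernel depending only on the
ratio of two spectral parameters.

\section{Forests and lattice $\sigma$-models}

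We consider unit spins $\bs_x\in\mathbb R^N$ on a regular lattice of spacing
$a=1$, with coordination number $q$ and $\nu$ sites per unit area. The weight
is $e^{-\cH}$, with
\be
\cH=\beta c\sum_{\langle xy\rangle}(1-\bs_x\cdot\bs_y),\qquad c=\frac4{q\nu}.
\ee
The factor $c$ makes the classical continuum limit equal to
$\frac\beta2\int(\partial\bs)^2$. We write $g=1/\beta$ and $n=N-2$. Every order
in $g$ is a polynomial in $N$, so it is enough to compute for integer $N\ge3$.

By \cite{CJSSS}, the expansion at $N=-1$ is that of unrooted spanning forests
with weight $t$ per tree, where
\be\label{forest}
t=-\frac1{c\beta}.
\ee

\section{The regular lattices}

We use the operators
\be
Lf(x)=c\sum_{y\sim x}[f(x)-f(y)],\qquad
\cD f(x)=\frac c2\sum_{y\sim x}(y-x)f(y).
\ee
The vector operator $\cD$ is antisymmetric. On slowly varying functions
$L\approx-\partial^2/\nu$ and $\cD\approx\partial/\nu$. For an edge $e=y-x$ we
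put $\nabla_ef=f(y)-f(x)$. On a kernel, primed operators act on the second
argument.

Let $G(x,x')$ be the massless propagator, with $LG=\delta$ and $G(x,x)=0$. On
neighbouring sites it equals $-r/2$, where $r=2/(qc)=\nu/2$. Let
$D=(L+m^2/\nu)^{-1}$ be the massive propagator, and
\be
I:=D(x,x)=\frac1{4\pi}\log\frac\kappa{m^2}+O(m^2\log m).
\ee
We abbreviate $G(x,0)$ to $G(x)$, and likewise for other kernels. The constants
are
\be
\begin{array}{l|cccc}
 & q & c & r & \kappa\\ \hline
\text{square} & 4 & 1 & 1/2 & 32\\
\text{triangular} & 6 & 1/\sqrt3 & 1/\sqrt3 & 48\\
\text{honeycomb} & 3 & \sqrt3 & 2/(3\sqrt3) & 16
\end{array}
\ee
The values of $\kappa$ are standard \cite{CPRV,CDS}, and the $\beta$-function
will not depend on them.

Let $L_0$ and $G_0$ be the Laplacian and the propagator of the triangular
lattice with $c$ replaced by $1$. On the triangular lattice $G=\sqrt3\,G_0$.
The honeycomb lattice has two triangular sublattices $A\ni0$ and $B$, and one
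checks directly that
\be\label{Ghon}
cG(x)=3G_0(x)\quad(x\in A),\qquad cG(x)=\sum_{y\sim x}G_0(y)\quad(x\in B).
\ee
At large distance $G_0(x)=-\log|x|/(2\sqrt3\pi)+\text{const}+O(|x|^{-4})$; see
for instance \cite{PR}. On all three lattices we then have
\be\label{far}
G(x,x')=F(x-x')+O(|x-x'|^{-3}),\qquad F(x)=-\frac{\log|x|}{2\pi}+\text{const},
\ee
except that on the square lattice $F$ includes a further smooth term,
homogeneous of degree $-2$.

\section{The $\beta$-function from the matching}

With the conventions of \cite{CP3,CDS},
\be
W=-a\frac{dg}{da}=-w_0g^2-w_1g^3-w_2g^4-\cdots,\qquad
w_0=\frac n{2\pi},\quad w_1=\frac n{(2\pi)^2}.
\ee
In the $\MS$ scheme $w_2^{\MS}=n(n+4)/[4(2\pi)^3]$ \cite{HB}. Take the
renormalization scale $\mu=\sqrt\kappa/a$ and write
\be\label{match}
\beta_{\MS}=Z_1^{-1}\beta=\beta-b_1-b_2\,g+O(g^2).
\ee
Differentiation with respect to $\log a$ gives
\be\label{w2gen}
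w_2^{latt}=w_2^{\MS}+w_1b_1-w_0b_2 .
\ee

To find $b_1$ and $b_2$ we rotate the first two spin components by the
imaginary angle $i\,h\cdot e$ along each edge $e$, where $h$ is a constant
vector. This is a chemical potential for a conserved charge. It is equivalent
to a twist in the boundary conditions, so $h$ is not renormalized, and the
change of the free energy per unit area is the same in all regularizations. We
put
\be
f(h)-f(0)=-\tfrac12h^2\beta_{\rm eff}.
\ee
The continuum result of \cite[eqs.~(3.13), (3.14)]{BBBKP}, after
renormalization, is
\be\label{cont}
\beta_{\rm eff}=\beta_{\MS}-\frac n{2\pi}\Big(\log\frac\mu{|h|}+\frac12\Big)
-\frac{n}{4\pi^2\beta_{\MS}}\Big(\log\frac\mu{|h|}+\frac14\Big)+\cdots
\ee

\section{Tree level and one loop}

Parametrize the spin by an angle $\phi$ and a field $\bpi\in\mathbb R^n$:
\be
\bs=\big(\sqrt{1-gu}\,\cos\sqrt g\phi,\ \sqrt{1-gu}\,\sin\sqrt g\phi,\
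\sqrt g\,\bpi\big),\qquad u=\bpi^2 .
\ee
In these coordinates the measure on the sphere is flat. Let $\bar u$ be the
mean of $u$ over the ends of an edge, and let $\lambda_e=\cosh(h\cdot e)$. Then
\[
\cH=\beta c\sum_e(1-\lambda_e)+\cH_2+\sqrt g\,\cH_3+g\,\cH_4+\cdots,
\]
where
\begin{align}
\cH_2&=\frac c2\sum_e\big[(\nabla\bpi)^2+2(\lambda_e-1)\bar u
       +\lambda_e(\nabla\phi)^2\big],\\
\cH_3&=-ic\sum_e\sinh(h\cdot e)\big[\bar u\,\nabla\phi
       +\tfrac16(\nabla\phi)^3\big],\\
\cH_4&=c\sum_e\lambda_e\big[\tfrac18(\nabla u)^2-\tfrac12\bar u(\nabla\phi)^2
       -\tfrac1{24}(\nabla\phi)^4\big].
\end{align}
We have omitted the term linear in $\phi$. It vanishes on the square and
triangular lattices. On the honeycomb lattice it is a staggered source of order
$h^3$, which contributes only at order $h^6$.

The field $\bpi$ has propagator $D$, with the site-independent mass
\be
m^2=\nu c\sum_{y\sim x}(\lambda_e-1)=h^2+O(h^4).
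\ee
The massless field $\phi$ enters only through its gradient, so no further
infrared regulator is needed. From now on extensive quantities are taken per
unit area, so that $c\sum_e1=2$ and $c\sum_e\lambda_e=2+m^2/2$. In the free
energy we drop terms of order $m^3$ times powers of $\log m$.

The tree level gives $-\beta m^2/2$. The determinants of $\phi$ and $\bpi$ give
\be\label{one}
f_1=\frac{r\,m^2}4+\frac n2\int_0^{m^2}I\,dm^2
=\frac{m^2}2\Big[\frac r2+n\Big(I+\frac1{4\pi}\Big)\Big].
\ee

\section{Two-loop diagrams}

The coefficient of $g$ in the free energy is
$\langle\cH_4\rangle-\frac12\langle\cH_3^2\rangle$.

We begin with the quartic vertex. The equation for $D$ at coinciding points
shows that each component of $\nabla\bpi$ has variance $\rho=r-m^2I/2$. Hence
$\langle(\nabla u)^2\rangle=4n(I\rho-\rho^2/4)$. The variances
$r_e=\langle(\nabla_e\phi)^2\rangle$ obey the equipartition identity
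$c\sum_e\lambda_er_e=\nu=2r$. Thus $\lambda_er_e-r$ is $O(m^2)$ and has zero
mean over the edges. The three terms of $\cH_4$ contribute, in order,
\be
n\Big(1+\frac{m^2}4\Big)\Big(I\rho-\frac{\rho^2}4\Big),\qquad -nrI,\qquad
-\frac{r^2}4+\frac{m^2r^2}{16}.
\ee
Apart from a constant, their sum is
\be\label{eight}
\langle\cH_4\rangle=m^2\Big[-\frac n2I^2+\frac n2rI-\frac{n-1}{16}r^2\Big].
\ee

In $\cH_3$ we may replace $\sinh(h\cdot e)$ by $h\cdot e$. Self-contractions
then vanish, because $\sum_ee\,\nabla_e\phi=0$. Moreover
$c\sum_ee\,\bar u\,\nabla_e\phi=\sum_xu\,\cD\phi$. Two sunset diagrams remain,
and lattice rotations allow us to replace $h_ih_j$ by $m^2\delta_{ij}/2$ in
them. We get
\be\label{sun}
-\frac12\langle\cH_3^2\rangle
=m^2\Big[\frac n2\,\nu\sum_xD(x)^2\,\cC(x)+\frac{\cB}{24}\Big],
\ee
where
\be\label{defB}
\cC=\cD\cdot\cD'G,\qquad
\cB=c^2\sum_{e,e'}(e\cdot e')\,\big(\nabla_e\nabla'_{e'}G\big)^3 .
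\ee
By \eqref{far}, $\cC(x)=O(|x|^{-3})$. We can therefore substitute $I+G$ for $D$
in sums against $\cC$, with an error of order $m$ times logarithms.

The terms containing $I$ are fixed by a one-loop identity. A constant real
vector potential only shifts the Brillouin zone, so it does not change
$\log\det(L+m^2/\nu)$. At second order in the potential this says
\[
\nu\sum_xD(x)\,(\cD\cdot\cD'D)(x)=I-\frac\rho2 .
\]
Now change the second propagator into $G=D+(m^2/\nu)GD$. As $m\to0$ the added
term is dominated by small momenta, and it tends to
$m^2\int\frac{d^2k}{(2\pi)^2}(k^2+m^2)^{-2}=\frac1{4\pi}$. Comparing powers of
$I$,
\be
\nu\sum_x\cC=1,\qquad \nu\sum_xG\,\cC=\frac1{4\pi}-\frac r2 .
\ee
It follows that
\be\label{defS}
\nu\sum_xD^2\cC=I^2+\Big(\frac1{2\pi}-r\Big)I+\Sigma,\qquad
\Sigma:=\nu\sum_xG(x)^2\,\cC(x).
\ee

The terms in $I^2$ and $rI$ cancel between \eqref{eight} and \eqref{sun}.
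Together with \eqref{one}, this gives
\be\label{latt}
\beta_{\rm eff}=\beta-\frac r2-n\Big(I+\frac1{4\pi}\Big)
-g\Big[\frac{nI}{2\pi}+n\Sigma-\frac{n-1}8r^2+\frac\cB{12}\Big]+O(g^2).
\ee
At $\mu=\sqrt\kappa$ the logarithms are those of \eqref{cont}, as they must be.

The two sums are computed in appendix~\ref{red}, with the result
\begin{align}
\text{triangular:}\qquad \cB&=\frac14, &
\Sigma&=\frac1{48}+\frac{1+C}{4\pi^2},\label{valt}\\
\text{honeycomb:}\qquad \cB&=\frac7{36}, &
\Sigma&=\frac7{432}+\frac{1-C}{4\pi^2}.\label{valh}
\end{align}

\section{Renormalization constants and three-loop coefficient}

Comparison of \eqref{latt} with \eqref{cont} determines $Z_1$:
\be\label{b12}
b_1=\frac r2,\qquad
b_2=n\Big(\Sigma-\frac1{16\pi^2}\Big)-\frac{n-1}8r^2+\frac\cB{12}.
\ee

For the field renormalization $Z_2$, set $h=0$ and add
$-(H/\nu)\sum_x\sigma_x^1$ to $\cH$. Expand around the first axis, with
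$p=N-1$ components $\bpi$ of squared mass $m^2=gH$. Including the measure, the
vertex is
\[
\frac c8\sum_e(\nabla u)^2+\frac{m^2}{8\nu}\sum_xu^2-\frac12\sum_xu .
\]
The contractions used for \eqref{eight} now give
\be\label{mag}
f(H)-f(0)=-H+\frac p2m^2\Big(I+\frac1{4\pi}\Big)
+g\,m^2\Big[\frac{p(p-2)}8I^2+\frac{p\,r}4I\Big].
\ee
In dimensional regularization the term in $r$ is absent. The two-loop graphs
are products of tadpoles, and the counterterms replace each tadpole by its
finite part $\frac1{4\pi}\log(\mu^2/m^2)$. The term in $r$ is exactly the
variation of the one-loop term under $g\to g+rg^2/2$. Hence
\be
Z_2=1+O(g^3)\qquad\text{at }\mu a=\sqrt\kappa .
\ee
The lattice anomalous dimension through three loops is thus the $\MS$ one,
evaluated at the coupling \eqref{match}.

Inserting \eqref{b12} in \eqref{w2gen} we find, on any of the three lattices,
\be\label{master}
w_2^{latt}=\frac n{(2\pi)^3}\Big[n\Big(\frac12+\frac{\pi^2r^2}2
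-4\pi^2\Sigma\Big)+1+\pi r-\frac{\pi^2r^2}2-\frac{\pi^2\cB}3\Big].
\ee
With \eqref{valt} and \eqref{valh} we reach the main result:
\begin{align}
w_2^{tri}&=\frac{N-2}{(2\pi)^3}\Big[(N-2)\Big(\frac{\pi^2}{12}-\frac12-C\Big)
+1+\frac\pi{\sqrt3}-\frac{\pi^2}4\Big],\label{tri}\\
w_2^{hon}&=\frac{N-2}{(2\pi)^3}\Big[(N-2)\Big(\frac{\pi^2}{108}-\frac12+C\Big)
+1+\frac{2\pi}{3\sqrt3}-\frac{5\pi^2}{36}\Big].\label{hon}
\end{align}
For forests these become
\begin{align}
w_2^{tri}&=-\frac3{8\pi^3}\Big[\frac52+3C+\frac\pi{\sqrt3}-\frac{\pi^2}2\Big]
=-0.0137503722\ldots,\label{trif}\\
w_2^{hon}&=-\frac3{8\pi^3}\Big[\frac52-3C+\frac{2\pi}{3\sqrt3}
-\frac{\pi^2}6\Big]=-0.0037049161\ldots
\end{align}

Two comparisons with earlier work are available. On the square lattice
$\cB=1/4$, and $\Sigma$ is the integral $G_1$ of \cite{CP3,CP4}. With the value
$4\pi^2G_1=1+\pi^2/12$ of \cite{Veretin}, the bracket in \eqref{master} is
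\[
\frac{N-7}{24}\pi^2+\frac\pi2-\frac{N-4}2 ,
\]
which is the known coefficient \cite[eq.~(11)]{Veretin}.

On the triangular lattice at $N=-1$, a different observable gave \cite{CDS}
\be\label{old}
w_2^{latt}=\frac1{16\pi}-\frac{\sqrt3}{8\pi^2}+\frac3{16\pi^3}
+\frac{9(3\mathsf G+\mathsf K+\mathsf L)}{8\pi}.
\ee
The three integrals are also evaluated in appendix~\ref{red}:
\be\label{GKL}
\begin{array}{lrr}
\text{exact form} & \text{value} & \text{estimate in \cite{CDS}}\\ \hline
\mathsf G=\frac1{36}-\frac{1+C}{3\pi^2} & -0.0257865714 & -0.025786368\\[2pt]
\mathsf K=\frac19-\frac{2C}{\pi^2} & -0.0076326168 & -0.007632210\\[2pt]
\mathsf L=\frac{2C}{\pi^2}-\frac1{12} & 0.0354103946 & 0.035410394
\end{array}
\ee
With the exact forms, \eqref{old} is identical to \eqref{trif}, so the analytic
result of \cite{CDS} is confirmed. The estimates of $\mathsf G$ and $\mathsf K$
are off by $2\cdot10^{-7}$ and $4\cdot10^{-7}$. This accounts for the value
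$-0.01375000819$ quoted there.

\section{Two applications}

Denote by $\Omega$ the square bracket in \eqref{master}. Integration of the
flow gives the first correction to asymptotic scaling of the correlation
length,
\be
\xi\propto e^{2\pi\beta/n}\,|\beta|^{-1/n}
\Big[1+\frac{\Omega-1}{2\pi n\,\beta}+O(\beta^{-2})\Big].
\ee
For the Heisenberg model, $N=3$, the coefficient of $1/\beta$ is $-0.14596$ on
the triangular lattice and only $0.00251$ on the honeycomb lattice. For
forests, by \eqref{forest},
\be
\xi\propto e^{2\pi/(3ct)}\,t^{-1/3}
\Big[1+\frac{c(\Omega-1)}{6\pi}\,t+O(t^2)\Big].
\ee
The coefficient of $t$ is $0.00419$ on the triangular lattice and $-0.06374$ on
the honeycomb lattice.

Jacobsen, Salas and Sokal \cite{JSS} argued that the phase boundary of the
forest model in the plane $1/t=x+iy$ is a flow line with a horizontal
asymptote. Along such a line
\be
y(x)=y_0\Big(1+\frac{A_1}x+\frac{A_2}{x^2}+\cdots\Big),\qquad
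A_1=-\frac c{2\pi},\quad A_2=\frac{c^2\,\Omega}{4\pi^2}.
\ee
We obtain $A_2=0.00959957\ldots$ on the triangular lattice, in place of the
value $0.00959932$ of \cite{CDS}. On the honeycomb lattice
$A_2=0.0232786\ldots$

\appendix

\section{Discrete exponentials for the evaluation of lattice sums}\label{exp}

Let $\omega=e^{2\pi i/3}$. We realize the triangular lattice as the set of
points $x=\sum_{j=0}^2n_j\omega^j$, with integers $n_j$ of sum zero. Then
$n_j=\frac23\re(x\omega^{-j})$ and $|x|^2=\frac32\sum_jn_j^2$. The edge vectors
are $\pm\epsilon_j$, with $\epsilon_j=\omega^{j+1}-\omega^{j+2}$ of length
$\sqrt3$. Define
\be
d_jf=f(x+\epsilon_j)+f(x-\epsilon_j)-2f(x),\qquad
s_jf=f(x+\epsilon_j)-f(x-\epsilon_j),
\ee
so that $L_0=-\sum_jd_j$. We shall prove that
\begin{align}
X&:=\sum_xG_0\sum_j(d_jG_0)^2=\frac{C-1}{2\pi^2},\label{X}\\
U&:=\sum_xG_0\Big(\sum_js_jG_0\Big)^2=\frac{1-2C}{\pi^2}.\label{U}
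\end{align}

\paragraph{The propagator.}
The discrete exponential \cite{Kenyon,Mercat} is
\be
E_x(z)=\prod_j\Big(\frac{z+\omega^j}{z-\omega^j}\Big)^{n_j}.
\ee
It is an eigenfunction of $d_j$ and $s_j$, with eigenvalues
\be\label{symb}
d_j(z)=-\frac{12\,\omega^{2j}z^2(z^2-\omega^{2j})}{z^6-1},\qquad
s_j(z)=\frac{4i\sqrt3\,\omega^jz\,(z^2-\omega^{2j})^2}{z^6-1}.
\ee
Since $\sum_jd_j(z)=0$, it is harmonic in $x$.

We have $E_x(0)=E_x(\infty)=1$, and all poles of $E_x$ lie in the half-plane
$\re(z\bar x)>0$. The integrals below run from $0$ to $\infty$ along a ray in
the complementary closed half-plane. By Cauchy's theorem they do not depend on
the ray. If $x\ne0$ and $y\sim x$, then $\re(y\bar x)\ge|x|^2-\sqrt3|x|\ge0$.
Hence \emph{the ray $-x\mathbb R_+$ can be used for $x$ and all its neighbours
at once}.

On this ray put $\eta(t)=E_x(-tx/|x|)$. From the product formula,
$\eta(1/t)=\overline{\eta(t)}$, and
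\begin{align}
\log|\eta(t)|&=-\sum_j|n_j|\,\mathrm{artanh}\frac{3|n_j|t}{|x|(1+t^2)}
\le-\frac{2|x|t}{1+t^2},\label{bd1}\\
\log\eta(t)&=-2|x|t+O(|x|t^3)\qquad(t\le\tfrac12).\label{bd2}
\end{align}
Kenyon's formula takes the form
\be\label{ken}
G_0(x)=\frac1{4\sqrt3\pi}\int\big(E_x(z)-1\big)\frac{dz}z .
\ee
Indeed, the right side vanishes at the origin, is harmonic elsewhere, and is
$O(\log|x|)$ by \eqref{bd1} and \eqref{bd2}. At the six neighbours of the origin
it equals
\[
-\frac1{2\pi}\int_0^\infty\frac{dt}{t^2+\sqrt3t+1}=-\frac16 .
\]
These properties characterize $G_0$.

\paragraph{Products of two exponentials.}
Take two spectral parameters with $z/z'=e^v$, and put
\[
Y=2\cosh v,\qquad \Theta=-\frac{144\,z^3z'^3}{(z^6-1)(z'^6-1)} .
\]
Summing \eqref{symb} over the cube roots of unity gives
\begin{gather}
\sum_jd_j(z)d_j(z')=3Y\Theta,\qquad
\sum_js_j(z)s_j(z')=(Y^2+2)\Theta,\notag\\
\sum_js_j(z)\sum_ls_l(z')=12\,\Theta .\label{pairs}
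\end{gather}
For harmonic $f$ and $\tilde f$ one has
$L_0(f\tilde f)=-\frac12\sum_j(d_jf\,d_j\tilde f+s_jf\,s_j\tilde f)$. Therefore
\be\label{key}
L_0\big[E_x(z)E_x(z')\big]=-\tfrac12(Y+1)(Y+2)\,\Theta\,E_x(z)E_x(z').
\ee

Let $P(x)$ stand for $\sum_j(d_jG_0)^2$ or $(\sum_js_jG_0)^2$. Both are
$O(|x|^{-4})$. The corresponding expression in \eqref{pairs} is the eigenvalue
in \eqref{key} multiplied by a function of $v$ alone, namely
\be\label{kern}
k(v)=\frac6{Y+1}-\frac{12}{Y+2}\qquad\text{or}\qquad
k(v)=\frac{24}{Y+2}-\frac{24}{Y+1},
\ee
respectively. Both functions decay exponentially in $|v|$.

\paragraph{Inversion of the Laplacian.}
Define
\be
\Phi_v(x)=\int\big[E_x(e^{v/2}z)E_x(e^{-v/2}z)-E_x(z)\big]\frac{dz}z,\qquad
\psi(x)=\int_{-\infty}^\infty k(v)\,\Phi_v(x)\,dv .
\ee
Clearly $\psi(0)=0$. For $x\neq0$ we use the common ray and apply $L_0$ under
the integral sign. By \eqref{key} and \eqref{kern}, the double integral becomes
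a sum of products of single integrals of $d_jE_x$ or $s_jE_x$, each absolutely
convergent. By \eqref{ken},
\be\label{poisson}
L_0\psi(x)=48\pi^2P(x)\qquad(x\ne0).
\ee

Next we find the limit of $\psi$ at infinity. With $V=e^{|v|/2}$,
\be
\Phi_v(x)=2\,\re\int_0^1\big[\eta(Vt)\eta(t/V)-\eta(t)\big]\frac{dt}t .
\ee
Put $\tau=|x|t$. By \eqref{bd1} and \eqref{bd2}, the bracket is bounded by a
constant times $\min(V\tau,e^{-\tau/V})$. Thus $\Phi_v(x)=O(1+|v|)$ uniformly
in $x$. By dominated convergence and Frullani's integral,
\be
\lim_{x\to\infty}\Phi_v(x)
=2\int_0^\infty\big(e^{-2\tau(V+1/V)}-e^{-2\tau}\big)\frac{d\tau}\tau
=-2\log\Big(2\cosh\frac v2\Big).
\ee
So $\psi$ is bounded, and it tends to
$\psi_\infty=-2\int k(v)\log(2\cosh\frac v2)\,dv$.

Let $\varrho=L_0\psi$, which is $O(|x|^{-4})$ by \eqref{poisson}. At infinity,
$G_0*\varrho=(\sum\varrho)\,G_0+o(1)$. The function $\psi-G_0*\varrho$ is
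harmonic with at most logarithmic growth, hence constant. Since $\psi$ is
bounded, $\sum\varrho=0$ and the constant is $\psi_\infty$. Evaluation at the
origin gives $\sum_xG_0\varrho=-\psi_\infty$. The value $\varrho(0)$ is not
needed, because $G_0(0)=0$. We conclude that
\be\label{formula}
\sum_xG_0(x)P(x)=\frac1{24\pi^2}\int_{-\infty}^\infty
k(v)\log\Big(2\cosh\frac v2\Big)dv .
\ee

Finally substitute $t=e^v$, so that
$\log(2\cosh\frac v2)=\log(1+t)-\frac12\log t$. The second term integrates to
zero by the symmetry $t\to1/t$. Setting $1+t=e^w$, we get
\begin{align}
\int_{-\infty}^\infty\frac{\log(2\cosh\frac v2)}{Y+1}\,dv
&=\int_0^\infty\frac{\log(1+t)}{1+t+t^2}\,dt
=\int_0^\infty\frac{w\,dw}{2\cosh w-1}=2C,\\
\int_{-\infty}^\infty\frac{\log(2\cosh\frac v2)}{Y+2}\,dv
&=\int_0^\infty\frac{\log(1+t)}{(1+t)^2}\,dt=1 .
\end{align}
In the first line we used the expansion
$\sin\theta/(2\cosh w-2\cos\theta)=\sum_{l\ge1}e^{-lw}\sin l\theta$ at
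$\theta=\pi/3$. With \eqref{kern} and \eqref{formula}, this proves \eqref{X}
and \eqref{U}.

\section{Reduction of the two-loop sums}\label{red}

\paragraph{The sum $\cB$.}
Let $T$ be a $3\times3$ matrix whose row sums, column sums and trace vanish.
Let $e_0,e_1,e_2$ be unit vectors of sum zero. Then
\be\label{cubic}
\sum_{i,j}(e_i\cdot e_j)\,T_{ij}^3
=\frac32\sum_iT_{ii}^3-\frac12\sum_{i,j}T_{ij}^3=0 .
\ee
To see this, write $T_{ij}=\alpha_{i+j}+\gamma_{i-j}$ with indices modulo $3$,
where $\sum\alpha_l=0$, $\gamma_0=0$ and $\gamma_2=-\gamma_1$. Such matrices
fill the three-dimensional space in question. For them
$\sum_iT_{ii}^3=\sum\alpha_l^3$ and $\sum_{i,j}T_{ij}^3=3\sum\alpha_l^3$.

On the triangular lattice, group the edges into upward triangles, oriented
cyclically. On the honeycomb lattice, group them into stars centred on $A$,
oriented outwards. Let $T(x)$ be the matrix of the quantities
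$\nabla_e\nabla'_{e'}G$ between a group and its translate by $x\ne0$. Its row
and column sums vanish: on a triangle because the edges form a loop, and on a
star because $G$ is harmonic there. Its trace is $\delta_{x,0}/c$ on the
triangular lattice and $2\delta_{x,0}/c$ on the honeycomb lattice, by
$LG=\delta$.

By \eqref{cubic}, only $x=0$ contributes to $\cB$. There the diagonal entries
equal $r$. The other entries equal $-r/2$ for the triangle and, by
\eqref{Ghon}, $r/4$ for the star. The densities of groups are $\nu$ and $\nu/2$,
so
\be
\cB^{tri}=\nu c^2\,\frac{27}8r^3=\frac14,\qquad
\cB^{hon}=\frac\nu2c^2\,\frac{189}{64}r^3=\frac7{36}.
\ee
On the square lattice the two terms with $e\parallel e'$ cancel for $x\neq0$,
and $\cB=2r^3=1/4$.

\paragraph{Summation by parts for $\Sigma$.}
For finitely supported functions, expanding the products gives
\begin{gather}
c\sum_ee\,\nabla_ef_1\nabla_ef_2\nabla_ef_3
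=2\sum_x\big(f_2f_3\cD f_1+f_1f_3\cD f_2+f_1f_2\cD f_3\big),\label{ibp1}\\
\sum_xf^2Lf=\sum_xf\,\Gamma(f),\qquad
\Gamma(f)(x):=c\sum_{y\sim x}[f(y)-f(x)]^2 .\label{ibp2}
\end{gather}
Let $\chi$ be smooth, compactly supported and equal to $1$ near $0$, and put
$\tilde G(x,x')=G(x,x')\,\chi(|x-x'|/\ell)$. Let $\tilde\cB$ be \eqref{defB}
with $\tilde G$ in place of $G$. Apply \eqref{ibp1} to $\tilde\cB$ in both
arguments and use \eqref{ibp2}. The result is
\be\label{cut}
\frac{\tilde\cB}{12}
=\sum_x\tilde G^2\big[\nu\,\cD\cdot\cD'\tilde G-L\tilde G\big]
+\sum_x\tilde G\big[\Gamma(\tilde G)+2\nu\,\cD\tilde G\cdot\cD'\tilde G\big].
\ee
Insert \eqref{far} and expand in derivatives of $F\chi$. The terms with two
derivatives cancel inside each bracket. Both brackets are therefore
$O(|x|^{-3}\log^2|x|)$, uniformly in $\ell$, and we may let $\ell\to\infty$
under the sums. Since $G^2LG=0$, we obtain
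\be\label{SAB}
\Sigma=\frac\cB{12}+\cA,\qquad \cA=-\sum_xG\,Q,\qquad
Q=\Gamma(G)+2\nu\,\cD G\cdot\cD'G .
\ee

\paragraph{The triangular lattice.}
Here $\cD'G=-\cD G$ and $\cD G=\frac12\sum_je_j\,s_jG_0$, with $e_j$ the unit
vector along $\epsilon_j$. Also
$\Gamma(G)=\frac{\sqrt3}2\sum_j[(d_jG_0)^2+(s_jG_0)^2]$. Hence
\be
Q=\sqrt3\Big[\frac12\sum_j(d_jG_0)^2+\frac16\Big(\sum_js_jG_0\Big)^2\Big],
\qquad
\cA=-\frac32X-\frac12U=\frac{1+C}{4\pi^2}.
\ee
This proves \eqref{valt}.

\paragraph{The honeycomb lattice.}
At $x\ne0$ the three differences of $G$ add up to zero, which implies
$\Gamma(G)=2\nu|\cD G|^2$. For $x\in B$, the point reflection exchanging $0$
and $x$ gives $\cD'G=-\cD G$, and so $Q(x)=0$.

For $x\in A$, translation invariance gives $(\cD'G)(x)=(\cD G)(-x)$. As $G$ is
even on $A$, we may replace $Q$ by its even part,
$\nu|\cD G(x)+\cD G(-x)|^2$. Let $\delta_j$ be the edge vectors leaving a site
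of $A$, labelled so that $d_j$ acts orthogonally to $\delta_j$. By
\eqref{Ghon},
\[
\cD G(x)=\frac12\sum_{j,l}\delta_j\,G_0(x+\delta_j-\delta_l),\qquad
\cD G(x)+\cD G(-x)=-\frac12\sum_j\delta_j\,d_jG_0(x).
\]
Since $\sum_jd_jG_0(x)=0$ for $x\neq0$, the square of the last vector is
$\frac38\sum_j(d_jG_0)^2$. Thus
\be
\cA=-\sqrt3\,\nu\,\frac38X=-\frac X2=\frac{1-C}{4\pi^2},
\ee
which proves \eqref{valh}.

\paragraph{The integrals $\mathsf G$, $\mathsf K$, $\mathsf L$.}
In coordinate space, the first and last integrals of \cite{CDS} are
\[
\mathsf G=\sum_xG_0^2\,d_1^2G_0,\qquad \mathsf L=-\sum_x(d_1G_0)^3 .
\]
Let $T$ now be built from $G_0$, so that $\sum_xT_{ii}^3=\mathsf L$. By
\cite[appendix~B]{CDS}, $\sum_xT_{ij}^3=-\frac12(\mathsf L+3\mathsf K)$ for
$i\ne j$. The computation of $\cB^{tri}$ then reads
$\frac92(\mathsf K+\mathsf L)=\frac{27}8\cdot\frac1{27}$, that is,
\be\label{r1}
\mathsf K+\mathsf L=\frac1{36}.
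\ee

Two more relations follow from trigonometric identities. Let $\hat k=2\sin(k/2)$
and $k_0+k_1+k_2=0$. With $\Delta=\sum_j\hat k_j^2$,
\begin{gather}
\Big|\sum_je_j\sin k_j\Big|^2
=\frac32\Delta-\frac18\Delta^2-\frac18\sum_j\hat k_j^4,\\
\sum_j\hat k_j^4=2\sum_{i<j}\hat k_i^2\hat k_j^2
-\hat k_0^2\hat k_1^2\hat k_2^2 .
\end{gather}
We apply the first to the three components of the momentum in $\cC$, and use
$\sum_xG_0^2L_0^2G_0=(L_0G_0^2)(0)=-1/6$. We apply the second to the momenta of
the three propagators along one lattice direction. The cutoff used in
\eqref{cut} justifies both steps. They give
\be\label{r2}
\Sigma^{tri}=\frac1{24}-\frac34\mathsf G,\qquad 3\mathsf G=2X-\mathsf L .
\ee
Solving \eqref{r1} and \eqref{r2} with the help of \eqref{valt} and \eqref{X}
yields \eqref{GKL}.

\end{document}
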